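\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb,enumerate}
\usepackage[utf8]{inputenc}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\shape}{shape}
\DeclareMathOperator{\eq}{eq}
\DeclareMathOperator{\inc}{inc}
\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}

\begin{document}

\title[Patterns, Stanley symmetric functions and minors]{Permutation patterns, Stanley symmetric functions and products of minors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A permutation is $k$-vexillary if its Stanley symmetric function is a sum of at most $k$ Schur functions. Billey and Pawlowski proved that this property is characterized by avoiding finitely many patterns, each of length at most $4k$. We give a short proof of their theorem and of their injection on Edelman-Greene tableaux. The main step uses one round of Gaussian elimination to decide exactly when deleting a column from a diagram lowers the number of irreducible summands of its Specht module. The argument applies to all diagrams, and so answers a question of Billey and Pawlowski about subdiagrams.
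\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Stanley \cite{stanley} introduced the symmetric function $F_w$ in order to count the reduced words of a permutation $w$. Edelman and Greene \cite{EG} showed that the coefficients in its Schur expansion count tableaux. In the conventions of \cite{BP}, let $\mathcal{EG}(w)$ consist of the semistandard tableaux which give a reduced word for $w$ when their columns are read bottom to top, from left to right. Then
\begin{equation} \label{eq:EG}
F_w = \sum_{P \in \mathcal{EG}(w)} s_{\shape(P)^t},
\end{equation}
where $t$ denotes conjugation. Write $EG(w) = |\mathcal{EG}(w)|$, and call $w$ \emph{$k$-vexillary} if $EG(w) \leq k$. The case $k=1$ gives the classical vexillary permutations, which are the $2143$-avoiding ones. Billey and Pawlowski \cite{BP} extended this description to every $k$ by way of the following two theorems.

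\begin{thm} \label{thm:pattern}
If $v$ is a pattern in $w$, then there is an injection $\iota : \mathcal{EG}(v) \hookrightarrow \mathcal{EG}(w)$ for which the shape of $\iota(P)$ contains the shape of $P$ and is determined by it.
\end{thm}

\begin{thm} \label{thm:kvex}
Fix $k \geq 1$, and let $V_k$ be the finite set of permutations $v \in S_1 \cup \cdots \cup S_{4k}$ with $EG(v) > k$. The $k$-vexillary permutations are exactly those avoiding every member of $V_k$.
\end{thm}

Their proof starts from the known fact that $F_w$ is the Frobenius characteristic of the Specht module of the diagram of $w$. They generalize a filtration of James and Peel \cite{JP}, match its pieces with Lascoux-Sch\"utzenberger transitions, and obtain a tree which decomposes the module completely. Theorem~\ref{thm:pattern} comes from transporting such trees from subdiagrams to diagrams, and Theorem~\ref{thm:kvex} from contracting and pruning them.

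We start from the same fact, but never decompose the module. Instead we realize its multiplicities as dimensions of spaces of polynomials, in which adding a column to the diagram corresponds to multiplying by a determinant. This map is injective, which gives Theorem~\ref{thm:pattern}. It is surjective exactly when the column occurs more often than there are columns incomparable with it, and Theorem~\ref{thm:kvex} follows by a greedy choice of columns. No filtrations, transitions or trees are needed, and both results are proved for arbitrary diagrams. For Theorem~\ref{thm:pattern}, this answers the first question in \cite[Section 8]{BP}.

Several ingredients come from earlier work. The model by products of minors is Magyar's \cite{magyar}. Fink, M\'esz\'aros and St.~Dizier \cite{FMS} deleted rows and columns in its flagged version to compare the monomial coefficients of Schubert polynomials under pattern containment. Multiplying highest weight vectors is the standard way to prove that multiplicities are monotone, and the stabilization in Theorem~\ref{thm:column} was suggested by that of tensor product multiplicities when one highest weight grows \cite{PRV}. We have not found the criterion of Theorem~\ref{thm:column} in the literature, although a remark in \cite[Section 8]{BP} anticipates the case of a column comparable with all the others. The final passage from a set of rows and columns to a pattern is the one in \cite[Section 5]{BP}.

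Section~\ref{sec:background} reviews diagrams and their modules. In Section~\ref{sec:subdiagrams} we prove Theorem~\ref{thm:pattern}. Section~\ref{sec:columns} contains the criterion for deleting a column, and in Section~\ref{sec:kvex} we deduce Theorem~\ref{thm:kvex}. Section~\ref{sec:future} lists some questions that remain.

\section{Background}
\label{sec:background}

\subsection{Permutation patterns and diagrams}

A permutation $v \in S_m$ is a \emph{pattern} in $w \in S_n$, at positions $i_1 < \cdots < i_m$, if $w(i_1), \ldots, w(i_m)$ are in the same relative order as $v(1), \ldots, v(m)$. If there are no such positions, $w$ \emph{avoids} $v$.

A \emph{diagram} is a finite set $D \subseteq \N \times \N$, drawn in matrix coordinates, and $D^t$ is its transpose. A \emph{subdiagram} of $D$ is a set $D \cap (R \times K)$ with $R, K \subseteq \N$. In other words, it is obtained by deleting whole rows and columns. The diagram of $w$ is
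\begin{equation*}
D(w) = \{(i,w(j)) : i < j,\ w(i) > w(j)\}.
\end{equation*}
If $v$ is the pattern in $w$ at a set of positions $I$, then directly from the definition
\begin{equation} \label{eq:pattern}
D(w) \cap (I \times w(I)) \text{ is } D(v) \text{ with its rows and columns renumbered.}
\end{equation}

We identify column $j$ of $D$ with the set $\{i : (i,j) \in D\}$. The order of the columns will not matter, so we regard $D$ as the multiset of its nonempty columns, and always count columns with multiplicity. The diagram left after deleting one column equal to $C$ is written $D - C$.

\subsection{Specht modules}

Let $S_D$ be the symmetric group on the cells of $D$. In $\C[S_D]$, let $p$ be the sum of the permutations preserving each row, and let $q$ be the signed sum of those preserving each column. The \emph{Specht module} of $D$ is $S^D = \C[S_D]qp$. Write its Frobenius characteristic as $s_D = \sum_\lambda a_{D\lambda} s_\lambda$, and put
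\begin{equation*}
EG(D) = \sum_\lambda a_{D\lambda}.
\end{equation*}
These numbers are unchanged by renumbering rows and columns, and $EG(\emptyset) = 1$. Apart from \eqref{eq:EG}, the only fact we need about Stanley symmetric functions is the following one, which is also the starting point of \cite{BP}.

\begin{thm}[\cite{kraskiewicz}; {\cite[Theorem 31]{plactification}} with {\cite[Theorem 20]{percent}}] \label{thm:stanley}
Every permutation $w$ satisfies $F_w = s_{D(w)}$. In particular, $EG(w) = EG(D(w))$.
\end{thm}

The two lemmas in this section are standard, and we include their proofs for completeness.

\begin{lem} \label{lem:transpose}
The number $a_{D\lambda}$ is the rank of $pq$ on the irreducible module $S^\lambda$. Moreover $a_{D^t\lambda^t} = a_{D\lambda}$, and hence $EG(D^t) = EG(D)$.
\end{lem}

\begin{proof}
Since $\C[S_D] \simeq \bigoplus_\lambda \operatorname{End}(S^\lambda)$, the multiplicity of $S^\lambda$ in $\C[S_D]qp$ is the rank of $qp$ on $S^\lambda$. Both $p$ and $q$ are self-adjoint for an invariant inner product, so $pq$ has the same rank. Transposing $D$ exchanges rows with columns, so the element $qp$ for $D^t$ acts on $S^{\lambda^t} \simeq S^\lambda \otimes \sgn$ as the element $pq$ for $D$ acts on $S^\lambda$.
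\end{proof}

\subsection{Products of minors}

Choose $N$ at least as large as $|D|$ and every row index of $D$. The same $N$ then serves for all subdiagrams of $D$. Let $X = (x_{ai})$ be an $N \times N$ matrix of indeterminates. For $I, C \subseteq [N] = \{1, \ldots, N\}$, let $X_{I,C}$ be the submatrix in rows $I$ and columns $C$. Define
\begin{equation*}
A_C = \operatorname{span}\{\det X_{I,C} : |I| = |C|\}, \qquad \Delta_C = \det X_{[|C|],C},
\end{equation*}
with $\Delta_\emptyset = 1$. A product of subspaces of $\C[X]$ will mean the span of the products of their elements. Set
\begin{equation*}
E(D) = \prod_{C \text{ a column of } D} A_C.
\end{equation*}
Call $f \in \C[X]$ \emph{invariant} if $f(uX) = f(X)$ for all lower unitriangular matrices $u$. Say $f$ has \emph{weight} $\lambda$ if it is homogeneous of degree $\lambda_a$ in row $a$ of $X$ for each $a$. For instance, $\Delta_C$ is invariant of weight $(1^{|C|})$. Let $H(D)$ be the space of invariant elements of $E(D)$, and $H_\lambda(D)$ its subspace of weight $\lambda$.

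\begin{lem}[cf.\ \cite{magyar}] \label{lem:model}
We have $\dim H_\lambda(D) = a_{D\lambda}$ and $\dim H(D) = EG(D)$.
\end{lem}

\begin{proof}
Let $V = \C^N$, and let $\GL_N$ act on $\C[X]$ by $(gf)(X) = f(g^tX)$. The equivariant map
\begin{equation*}
V^{\otimes D} \to \C[X], \qquad \bigotimes_{(i,j) \in D} e_{a(i,j)} \mapsto \prod_{(i,j) \in D} x_{a(i,j),i}
\end{equation*}
symmetrizes each row of $D$, so it has the same kernel as $p$. It carries $qV^{\otimes D}$ onto $E(D)$. Thus $E(D) \simeq pqV^{\otimes D}$. By Schur-Weyl duality $V^{\otimes D} \simeq \bigoplus_{\lambda \vdash |D|} V_\lambda \otimes S^\lambda$, where $V_\lambda$ is irreducible of highest weight $\lambda$ (see \cite[Chapter 8]{fulton}). By Lemma~\ref{lem:transpose}, $V_\lambda$ therefore occurs $a_{D\lambda}$ times in $E(D)$. Each copy contains exactly one line of invariants, its highest weight line, and this line has weight $\lambda$.
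\end{proof}

\section{Minors and subdiagrams}
\label{sec:subdiagrams}

Let $C$ be a column of $D$. A product of invariants is invariant, so
\begin{equation} \label{eq:multiply}
\Delta_C \cdot H_\lambda(D - C) \subseteq H_{\lambda + (1^{|C|})}(D),
\end{equation}
where partitions are added entrywise. Multiplication by $\Delta_C$ is injective because $\C[X]$ is a domain.

\begin{thm} \label{thm:subdiagram}
For any subdiagram $D'$ of any diagram $D$, there is an injective map $\phi$ from partitions to partitions such that $\lambda \subseteq \phi(\lambda)$ and $a_{D'\lambda} \leq a_{D\phi(\lambda)}$ for all $\lambda$. In particular, $EG(D') \leq EG(D)$.
\end{thm}

\begin{proof}
If $D' = D - C$, then $\phi(\lambda) = \lambda + (1^{|C|})$ works by \eqref{eq:multiply} and Lemma~\ref{lem:model}. If $D'$ is obtained by deleting one row, then the conjugate map works by Lemma~\ref{lem:transpose}. In general, compose these maps.
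\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pattern}]
By \eqref{eq:pattern}, Theorem~\ref{thm:subdiagram} gives a map $\phi$ for $D(v)$ and $D(w)$. By \eqref{eq:EG} and Theorem~\ref{thm:stanley}, for each $\lambda$ we can inject the tableaux of shape $\lambda^t$ in $\mathcal{EG}(v)$ into the tableaux of shape $\phi(\lambda)^t$ in $\mathcal{EG}(w)$. Since $\phi$ is injective, these maps together form the required injection $\iota$.
\end{proof}

\section{Deleting a column}
\label{sec:columns}

Two sets are \emph{incomparable} if neither contains the other. For a set $C$, let $\eq_D(C)$ be the number of columns of $D$ equal to $C$, and let $\inc_D(C)$ be the number of columns of $D$ incomparable with $C$. Our aim in this section is the following criterion.

\begin{thm} \label{thm:column}
Let $C$ be a column of a diagram $D$. Then $EG(D - C) = EG(D)$ if and only if $\eq_D(C) > \inc_D(C)$.
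\end{thm}

\begin{ex}
Consider
\begin{equation*}
D(21534) = \begin{array}{ccccc}
\circ & \cdot & \cdot & \cdot & \cdot\\
\cdot & \cdot & \cdot & \cdot & \cdot\\
\cdot & \cdot & \circ & \circ & \cdot
\end{array}
\end{equation*}
with its last two (empty) rows omitted. The columns are $\{1\}, \{3\}, \{3\}$, and $F_{21534} = s_3 + s_{21}$. The column $\{3\}$ occurs twice and is incomparable with only one column. Deleting one copy leaves $D(2143)$, and $F_{2143} = s_2 + s_{11}$ still has two terms. Indeed, $H(D(2143))$ is spanned by $x_{11}x_{13}$ and $x_{11}x_{23} - x_{13}x_{21}$, and $H(D(21534)) = x_{13}H(D(2143))$. Deleting the column $\{1\}$ instead leaves the single term $s_2$.
\end{ex}

Put $c = |C|$. From each of the rows $c+1, \ldots, N$ of $X$, subtract the linear combination of the first $c$ rows which makes its entries in columns $C$ zero. This is possible over the field $\C(X)$ because $\Delta_C \neq 0$. Call the resulting matrix $Y$. Then $Y = uX$ with $u$ lower unitriangular over $\C(X)$. Invariance is a polynomial identity in the entries of $u$ and $X$, so
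\begin{equation} \label{eq:invariance}
f(Y) = f(X) \quad \text{for every invariant } f.
\end{equation}

\begin{lem} \label{lem:elimination}
Let $B, I \subseteq [N]$ with $|I| = |B|$.
\begin{enumerate}[(a)]
\item If $B \subseteq C$ or $B \supseteq C$, then $\det Y_{I,B}$ is $0$ or $\det X_{I,B}$. If $B = C$, it is $0$ or $\Delta_C$.
\item For every $B$, we have $\Delta_C \det Y_{I,B} \in A_C A_B$.
\item For every $B$, we have $\Delta_{B \cap C} \Delta_{B \cup C} \in A_C A_B$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) The columns $C$ of $Y$ vanish below row $c$. If $B \subseteq C$, the minor is therefore zero unless $I \subseteq [c]$, and in those rows $Y$ agrees with $X$. If $B \supseteq C$, the minor is zero unless $I \supseteq [c]$, and then $Y_{I,B}$ comes from $X_{I,B}$ by row operations which preserve the determinant. If $B = C$, only $I = [c]$ survives.

(b) Let $Z$ be $X_{I,C}$ with the rows indexed by $I \cap [c]$ replaced by zeros. Then
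\begin{equation*}
\det \begin{pmatrix} X_{[c],C} & X_{[c],B} \\ Z & X_{I,B} \end{pmatrix}
= \det \begin{pmatrix} X_{[c],C} & X_{[c],B} \\ 0 & Y_{I,B} \end{pmatrix}
= \Delta_C \det Y_{I,B},
\end{equation*}
since the row operations which clear $Z$ are those that define $Y$. Now take the Laplace expansion of the left side along its first $c$ columns. Each term is zero or, up to sign, a minor of $X$ in columns $C$ times a minor of $X$ in columns $B$.

(c) Let $J = \{c+1, \ldots, |B \cup C|\}$ and $I = [|B \cap C|] \cup J$. Since $Y_{J,C} = 0$, the matrices $Y_{I,B}$ and $Y_{[c] \cup J, B \cup C}$ are block triangular after reordering columns. With $\delta = \det Y_{J, B \setminus C}$, and using \eqref{eq:invariance} for $\Delta_{B \cup C}$, this gives
\begin{equation*}
\det Y_{I,B} = \pm \Delta_{B \cap C}\, \delta, \qquad \Delta_{B \cup C} = \pm \Delta_C\, \delta.
\end{equation*}
Hence $\Delta_{B \cap C}\Delta_{B \cup C} = \pm \Delta_C \det Y_{I,B}$, and (b) applies.
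\end{proof}

\begin{rem}
Part (c) is classical. It is the polynomial form of the James-Peel move \cite{JP} which replaces two columns by their intersection and union.
\end{rem}

\begin{proof}[Proof of Theorem~\ref{thm:column}]
Write $m = \eq_D(C)$ and $r = \inc_D(C)$. By \eqref{eq:multiply} we have $\Delta_C H(D-C) \subseteq H(D)$, and by Lemma~\ref{lem:model} we must show that equality holds exactly when $m > r$.

Suppose $m > r$, and take $f \in H(D)$. By \eqref{eq:invariance}, $f$ is a linear combination of products of minors $\det Y_{I,B}$, with one factor for each column $B$ of $D$. Consider a nonzero product. By Lemma~\ref{lem:elimination}(a), the $m$ columns equal to $C$ each contribute $\Delta_C$, and any other column $B$ comparable with $C$ contributes an element of $A_B$. Group one of the factors $\Delta_C$ with each of the $r$ remaining factors, and apply Lemma~\ref{lem:elimination}(b). This shows that the product lies in
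\begin{equation*}
\Delta_C^{m-r} A_C^{r} \prod_{B \neq C} A_B \subseteq \Delta_C E(D - C),
\end{equation*}
where $B$ runs over the columns of $D$ different from $C$. Thus $f = \Delta_C g$ with $g \in E(D-C)$. Since $f$ and $\Delta_C$ are invariant, so is $g$, and $f \in \Delta_C H(D-C)$.

Suppose $m \leq r$. Pair the $m$ copies of $C$ with $m$ of the columns incomparable with $C$, say $B_1, \ldots, B_m$. By Lemma~\ref{lem:elimination}(c),
\begin{equation*}
h = \prod_{i=1}^m \Delta_{B_i \cap C} \Delta_{B_i \cup C} \prod_{B \text{ unpaired}} \Delta_B
\end{equation*}
belongs to $H(D)$. None of the subscripts in this product equals $C$. The generic determinants $\Delta_B$, for $B$ nonempty, are irreducible, and no two are proportional. So $\Delta_C$ does not divide $h$, and $h \notin \Delta_C H(D-C)$.
\end{proof}

\section{$k$-vexillary permutations}
\label{sec:kvex}

In this section we show that whenever $EG(D) > k$, a few columns of $D$ are already responsible.

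\begin{defn}
A diagram $D$ is \emph{tight} if $\eq_D(C) \leq \inc_D(C)$ for every set $C$.
\end{defn}

The inequality is automatic when $C$ is not a column of $D$. So by Theorems~\ref{thm:subdiagram} and~\ref{thm:column}, $D$ is tight exactly when deleting any one of its columns lowers $EG(D)$.

\begin{lem} \label{lem:greedy}
If $EG(D) > k$, then some choice of at most $2k$ columns of $D$ forms a diagram $D'$ with $EG(D') > k$.
\end{lem}

\begin{proof}
After deleting columns for as long as this does not change $EG(D)$, we may assume $D$ is tight. Let $T$ be a tight diagram formed by some, but not all, of the columns of $D$, and choose an unused column $C$. If $\eq_T(C) < \inc_T(C)$, add $C$ to $T$. Otherwise
\begin{equation*}
\inc_T(C) = \eq_T(C) < \eq_D(C) \leq \inc_D(C),
\end{equation*}
so some unused column $B$ is incomparable with $C$. In this case add both $B$ and $C$, which raises $\eq$ and $\inc$ by one at each of them. In either case the new diagram $T'$ is tight, since at all other sets $\eq$ is unchanged and $\inc$ cannot decrease. Therefore
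\begin{equation*}
EG(T') > EG(T' - C) \geq EG(T).
\end{equation*}
Start from the empty diagram, which is tight and has $EG(\emptyset) = 1$. Repeat this step $k$ times, stopping early if all of $D$ has been used. The result $D'$ has at most $2k$ columns, and either $EG(D') \geq k+1$ or $D' = D$.
\end{proof}

\begin{rem}
The bound $2k$ cannot be improved. If $D$ has $k$ columns $\{1\}$ and $k$ columns $\{2\}$, then $D$ is tight and $s_D = s_k^2$ has exactly $k+1$ terms.
\end{rem}

\begin{thm} \label{thm:diagrams}
If $EG(D) > k$, then there are sets $R$ and $K$, each of size at most $2k$, such that $EG(D \cap (R \times K)) > k$.
\end{thm}

\begin{proof}
Apply Lemma~\ref{lem:greedy} to $D$ to choose $K$. By Lemma~\ref{lem:transpose}, we may apply it again to the transpose of $D \cap (\N \times K)$ to choose $R$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:kvex}]
If $w \in S_n$ contains a member of $V_k$, then $EG(w) > k$ by Theorem~\ref{thm:pattern}. Conversely, suppose $EG(w) > k$. Apply Theorem~\ref{thm:diagrams} to $D(w)$ to get $R, K \subseteq [n]$. Let $v$ be the pattern in $w$ at the positions $I = R \cup w^{-1}(K)$, so that $v$ has at most $4k$ letters. Since $R \times K \subseteq I \times w(I)$, it follows from \eqref{eq:pattern} and Theorem~\ref{thm:subdiagram} that
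\begin{equation*}
EG(v) \geq EG(D(w) \cap (R \times K)) > k.
\end{equation*}
Hence $v \in V_k$.
\end{proof}

Taking $k = EG(w) - 1$ recovers one more result of \cite{BP}.

\begin{cor}
A permutation $w$ with $EG(w) \geq 2$ has a pattern $v$ with at most $4\,EG(w) - 4$ letters and $EG(v) = EG(w)$.
\end{cor}

\section{Future work}
\label{sec:future}

Theorem~\ref{thm:subdiagram} shows that the diagrams with $a_{D\lambda} \leq k$ for all $\lambda$ are closed under taking subdiagrams. Billey and Pawlowski conjecture that the corresponding class of permutations is defined by finitely many patterns. Theorem~\ref{thm:column} only controls the sum of the multiplicities. Is there a similar criterion for the largest one?

Our injection is explicit on highest weight vectors but, like the one in \cite{BP}, not on tableaux. It would be interesting to have a basis of $H(D(w))$ indexed by $\mathcal{EG}(w)$ and compatible with it. Finally, the trees of \cite{BP} produce Specht series over every field, which our argument does not, since it works in characteristic zero.

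\begin{thebibliography}{99}

\bibitem{BP} S.~Billey and B.~Pawlowski, \emph{Permutation patterns, Stanley symmetric functions, and generalized Specht modules}, J. Combin. Theory Ser. A \textbf{127} (2014), 85--120. Section numbers refer to arXiv:1304.7870.

\bibitem{EG} P.~Edelman and C.~Greene, \emph{Balanced tableaux}, Adv. Math. \textbf{63} (1987), 42--99.

\bibitem{FMS} A.~Fink, K.~M\'esz\'aros and A.~St.~Dizier, \emph{Zero-one Schubert polynomials}, Math. Z. \textbf{297} (2021), 1023--1042.

\bibitem{fulton} W.~Fulton, \emph{Young Tableaux}, London Math. Soc. Student Texts 35, Cambridge University Press, 1997.

\bibitem{JP} G.~D.~James and M.~H.~Peel, \emph{Specht series for skew representations of symmetric groups}, J. Algebra \textbf{56} (1979), 343--364.

\bibitem{kraskiewicz} W.~Kra\'skiewicz, \emph{Reduced decompositions in Weyl groups}, European J. Combin. \textbf{16} (1995), 293--313.

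\bibitem{magyar} P.~Magyar, \emph{Borel-Weil theorem for configuration varieties and Schur modules}, Adv. Math. \textbf{134} (1998), 328--366.

\bibitem{PRV} K.~R.~Parthasarathy, R.~Ranga Rao and V.~S.~Varadarajan, \emph{Representations of complex semi-simple Lie groups and Lie algebras}, Ann. of Math. (2) \textbf{85} (1967), 383--429.

\bibitem{plactification} V.~Reiner and M.~Shimozono, \emph{Plactification}, J. Algebraic Combin. \textbf{4} (1995), 331--351.

\bibitem{percent} V.~Reiner and M.~Shimozono, \emph{Percentage-avoiding, northwest shapes and peelable tableaux}, J. Combin. Theory Ser. A \textbf{82} (1998), 1--73.

\bibitem{stanley} R.~P.~Stanley, \emph{On the number of reduced decompositions of elements of Coxeter groups}, European J. Combin. \textbf{5} (1984), 359--372.

\end{thebibliography}

\end{document}
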